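\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\tr}{{\rm tr}\,}

\title{Gauged $U(1)$ Clockwork from a Simple Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the gauged $U(1)$ clockwork can arise by spontaneous symmetry breaking, with no chain of $U(1)$'s in the Lagrangian. For all integers $N\geq 1$ and $q\geq 2$, we construct a renormalizable $SU(N+2)$ theory with only three Higgs multiplets and a unique tree-level vacuum. In this vacuum a single $U(1)$ is unbroken, and one fundamental multiplet contains the charges $1,q,\cdots,q^N$. The breaking pattern persists in an open set of renormalizable potentials, and a supersymmetric version has such a vacuum for generic couplings. For Higgs tensors with a given number of indices, the resulting unit of charge is the smallest possible in $SU(N+2)$ up to a factor of order $\sqrt N$, and a $U(N+1)$ version with two Higgs multiplets is exactly optimal. We apply the construction to millicharged particles and dark matter mediators.
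\end{abstract}

\section{Introduction}

Light mediators with feeble couplings to the Standard Model (SM) are a major target of searches for dark sectors. If a $U(1)$ gauge boson couples feebly to some particles and sizably to others, the theory contains a large ratio of charges. Such a ratio is hard to reconcile with unification, where charges are fixed by group theory. For instance, the standard breaking of $SU(n)$ to $U(1)$ by two adjoint Higgs fields gives charges of order $n$ \cite{rt}.

The clockwork mechanism \cite{clockwork} produces exponentially large ratios from small integers. Its gauged version \cite{saraswat,gm,lee1}, reviewed in Ref.~\cite{lee2}, has $N+1$ Abelian gauge fields with coupling $g$, and $N$ link Higgs fields with charges $(1,-q)$ under neighboring factors. The gauge boson masses come from
\be
{\cal L}_{\rm mass}=\frac12 m^2\sum_{j=0}^{N-1}\big(A^j_\mu-qA^{j+1}_\mu\big)^2 , \label{cw}
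\ee
and a unit charge at site $j$ couples to the zero mode with strength
\be
g_j=\frac{N_0\,g}{q^j},\qquad N_0=\sqrt{\frac{q^2-1}{q^2-q^{-2N}}}. \label{geff}
\ee
This structure has been used for dark matter mediators \cite{lee1,lee2}, small photon masses \cite{cg}, small kinetic mixing \cite{gkop} and, recently, charged dark matter \cite{cjm}. In all these models the chain is an input. Each further factor of $q$ requires another gauge factor and another Higgs field with specially chosen charges, a feature that was already called non-minimal in Ref.~\cite{saraswat}. Extensions beyond nearest neighbors \cite{bendayan}, and axion models in which $q$ follows from strong dynamics \cite{cfi}, also start from an ordered sequence of sites.

In this article, we derive the chain. The sites, their ordering and the charges $(1,-q)$ all emerge at the global minimum of a renormalizable potential, with a number of Higgs multiplets and couplings that is independent of $N$. Two multiplets suffice for $U(N+1)$, where eqs.~(\ref{cw}) and (\ref{geff}) are reproduced exactly, and three suffice for the simple group $SU(N+2)$. To our knowledge, these are the first models in which the clockwork chain is generated spontaneously. We then prove that the result survives general deformations of the potential, and that the hierarchy is essentially the largest possible. Since the zero mode is Abelian, there is no conflict with the no-go result for non-Abelian clockwork \cite{cgs}.

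Our potential builds on the idea of ordering the eigenvalues of an adjoint field by a ladder relation, as in the $SU(2)$ vacua of Ref.~\cite{vw} and the dynamically generated fuzzy spheres of Ref.~\cite{fuzzy}. Our bound on the hierarchy adapts a method of Freitas, Friedland and Porta for integer linear systems \cite{ffp}.

\section{Clockwork mechanism from a tensor Higgs field}

We begin with the gauge group $U(n)$, $n=N+1$, and take a common coupling for its two factors. The Higgs fields are a traceless Hermitian matrix $H$ and a complex tensor $T^{a_1\cdots a_q}_c$ that is symmetric in its $q\geq2$ upper indices. We impose $T^{ca_2\cdots a_q}_c=0$, so $T$ is irreducible. The minimal case $q=2$ is a three-index tensor.

We regard $T$ as a linear map from ${\mathbb C}^n$ to ${\rm Sym}^q\,{\mathbb C}^n$, so $T^\dagger T$ is an $n\times n$ matrix. A matrix $X$ acts on the lower index in $TX$, and on the $r$-th upper index in $X_rT$. The symbol $\|\cdot\|^2$ denotes the sum of the squared moduli of all components. The Lagrangian is
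\be
{\cal L}=-\frac14\tr F_{\mu\nu}F^{\mu\nu}+\frac12\tr D_\mu HD^\mu H+\tr (D_\mu T)^\dagger D^\mu T-V_U , \label{lag}
\ee
with $D_\mu=\partial_\mu+igA_\mu$ on the fundamental representation, and
\be
V_U=\kappa\,\|R\|^2+\lambda\,\|T^\dagger T-v^2\|^2,\qquad R\equiv H_1T-TH-\mu T . \label{VU}
\ee
The four parameters are positive, and we require only
\be
\Delta\equiv\kappa\mu^2-2\lambda v^2>0. \label{cond}
\ee
We will show that the minimum of $V_U$ is $\lambda v^4$. Up to gauge transformations, it is attained only at
\be
\langle H\rangle e_j=\mu\Big(j-\frac N2\Big)e_j,\qquad \langle T\rangle e_j=v\,e_{j+1}^{\otimes q}\quad(j<N),\qquad \langle T\rangle e_N=0, \label{vac}
\ee
where $e_0,\cdots,e_N$ is an orthonormal basis.

The mechanism is as follows. The first term of $V_U$ makes $T$ raise the eigenvalue of $H$ by $\mu$, while the second favors an isometric $T$. An eigenvector with the largest eigenvalue cannot be raised and costs $\lambda v^4$, so there is only one of them. The symmetric power of a line is again a line, so every lower level is also one-dimensional.

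For the proof we need an elementary inequality. If $\Pi$ is an orthogonal projector, then $1-\Pi^{\otimes q}\leq\sum_r(1-\Pi)_r$, so every symmetric tensor $\psi$ obeys
\be
\|\psi-\Pi^{\otimes q}\psi\|^2\leq q\,\|(1-\Pi)_1\psi\|^2. \label{sym}
\ee
Now take arbitrary $H$ and $T$, without using their tracelessness. Choose a basis with $He_j=h_je_j$ and $h_0\leq\cdots\leq h_N$, and define
\be
\psi_j=Te_j,\qquad G_{jk}=\langle\psi_j,\psi_k\rangle,\qquad r_j=\|(H_1-h_j-\mu)\psi_j\| .
\ee
Then $\|R\|^2=\sum_jr_j^2$. Since $H_1\leq h_N$, we have $r_N^2\geq\mu^2G_{NN}$, and therefore
\be
V_U-\lambda v^4\geq\Delta\,G_{NN}+\kappa\sum_{j<N}r_j^2+\lambda\sum_{(j,k)\neq(N,N)}|G_{jk}-v^2\delta_{jk}|^2\geq0. \label{lower}
\ee
The configuration (\ref{vac}) is traceless and has $V_U=\lambda v^4$, so it is a global minimum.

We prove uniqueness in a quantitative form that will be needed later. Suppose that $V_U\leq\lambda v^4+\epsilon^2$. Throughout the paper, the constants in $O(\epsilon)$ and the meaning of ``small $\epsilon$'' may depend on $q$ and on the parameters of the potential, but \emph{not on $N$}. For small $\epsilon$, eq.~(\ref{lower}) gives $\|\psi_j\|\geq v/2$ and $r_j\leq\mu v/8$ for $j<N$. With $t_j=\langle e_{j+1}^{\otimes q},\psi_j\rangle$, we claim that
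\be
|h_{j+1}-h_j-\mu|\leq\frac{2r_j}{v}\leq\frac\mu4,\qquad \|\psi_j-t_j\,e_{j+1}^{\otimes q}\|\leq\frac{2\sqrt q\,r_j}{\mu},\qquad j<N. \label{claim}
\ee

We proceed downward from $j=N-1$, assuming the claim for all larger indices. The eigenvalues of $H_1$ are those of $H$, so there is an index $a$ with $|h_a-h_j-\mu|\leq r_j/\|\psi_j\|\leq\mu/4$. In particular $a>j$. Every other index $b$ satisfies
\be
|h_b-h_j-\mu|\geq\mu/2. \label{sep}
\ee
For $b\leq j$ this follows from the ordering. For $b>j$ it follows from the induction hypothesis, which gives $|h_b-h_a|\geq3\mu/4$. Applying eq.~(\ref{sym}) with $\Pi=e_ae_a^\dagger$, we find that $\psi_j$ lies within $2\sqrt q\,r_j/\mu$ of a multiple of $e_a^{\otimes q}$. If $a>j+1$, then $\psi_{a-1}$ is also within $O(\epsilon)$ of such a multiple. This would give $|G_{j,a-1}|=v^2+O(\epsilon)$, contrary to eq.~(\ref{lower}). Hence $a=j+1$, which proves eq.~(\ref{claim}).

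By rephasing $e_{N-1},\cdots,e_0$ in turn, we make all $t_j$ positive. Then $|t_j-v|\leq2\sqrt q\,r_j/\mu+|G_{jj}-v^2|/v$. Summing the squares over $j$ and using eq.~(\ref{lower}), we obtain
\be
\|T-\langle T\rangle\|=O(\epsilon),\qquad \sum_{j<N}(h_{j+1}-h_j-\mu)^2=O(\epsilon^2). \label{rigid}
\ee
For $\epsilon=0$ and $\tr H=0$ this is exactly eq.~(\ref{vac}), so the vacuum is unique.

An unbroken gauge transformation commutes with $\langle H\rangle$, so it has the form ${\rm diag}(e^{i\theta_j})$. It preserves $\langle T\rangle$ if and only if $\theta_j=q\theta_{j+1}$ modulo $2\pi$. The unbroken group is thus a single $U(1)$, with generator
\be
Q={\rm diag}(q^N,\cdots,q,1),\qquad \|Q\|^2=\frac{q^{2N+2}-1}{q^2-1}=\frac{q^{2N}}{N_0^2}. \label{QU}
\ee
The components $t_j$ play the role of the link fields. For the diagonal gauge fields $A^j_\mu$, the kinetic term of $T$ gives precisely eq.~(\ref{cw}) with $m^2=2g^2v^2$. As a result, we recover the couplings (\ref{geff}) and the known gear masses \cite{gm,lee2},
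\be
M_k^2=m^2\Big(1+q^2-2q\cos\frac{k\pi}{N+1}\Big),\qquad k=1,\cdots,N .
\ee

No other state is exponentially light. The off-diagonal gauge bosons are charged under $Q$, so they do not mix with the gears, and $\langle H\rangle$ gives them masses of at least $g\mu$. For the scalars, we use $\sum_j(x_{j+1}-x_j)^2\geq4\sin^2\frac{\pi}{2N+2}\sum_jx_j^2$, which holds when $\sum_jx_j=0$. Together with eq.~(\ref{rigid}), it gives $\|H-\langle H\rangle\|=O(N\epsilon)$. Hence all physical scalar masses are bounded below by a positive constant times $1/N$.

\section{Unified $U(1)$ clockwork}

The generator (\ref{QU}) is not traceless. To obtain a simple gauge group, we add one spectator direction that compensates the trace. We take $SU(n)$ with $n=N+2$, and introduce a second adjoint $\Sigma$ with the same kinetic term as $H$. In terms of $P=\Sigma+(w/n){\bf 1}$, the potential is
\bea
V&=&\lambda\Big[\,\|R\|^2+\|T^\dagger T-v^2\|^2+\|P_1T\|^2+\|TP\|^2+\|HP\|^2+V_P\Big], \label{VS}\\
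V_P&=&\|P^2-wP\|^2+(\tr P^2-w^2)^2 .
\eea
The parameters are positive and satisfy the $N$-independent conditions
\be
\mu\geq3v,\qquad w^2\geq8(q+1)v^2. \label{cond2}
\ee
For $q=2$, one can take $\mu=3v$ and $w=5v$. The common coefficient $\lambda$ is chosen for brevity. Every term except the second will vanish in the vacuum, so its coefficient can be increased without changing the vacuum.

We show that the unique vacuum consists of eq.~(\ref{vac}) and one further basis vector $s$, with
\be
\langle P\rangle=w\,ss^\dagger,\qquad\langle H\rangle s=0,\qquad\langle T\rangle s=0. \label{vac2}
\ee
In the proof we set $\lambda=v=1$. This configuration has $V=2$, so it is enough to consider fields with $V\leq3$.

If all eigenvalues of $P$ were below $w/2$, we would have
\be
V_P\geq\frac{w^2}{4}\tr P^2+(\tr P^2-w^2)^2\geq\frac{15}{64}w^4>3 .
\ee
So $P$ has a unit eigenvector $s$ with eigenvalue at least $w/2$. We define
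\be
\sigma=ss^\dagger,\quad\Pi=1-\sigma,\quad H'=\Pi H\Pi,\quad T'=\Pi^{\otimes q}\,T\,\Pi,\quad z^2=\|\sigma_1T\|^2+\|Ts\|^2 .
\ee
Since $P^2\geq\frac14w^2\sigma\geq2(q+1)\sigma$, we have
\be
\|P_1T\|^2+\|TP\|^2\geq2(q+1)z^2,\qquad\|HP\|^2\geq6\|Hs\|^2, \label{i1}
\ee
and in particular $\|Hs\|^2\leq1/2$. Next, let $R'=H'_1T'-T'H'-\mu T'$. The identity
\be
R'=\Pi^{\otimes q}\big[R-(H\sigma)_1T+T\sigma H\big]\Pi
\ee
gives $\|R'\|\leq\|R\|+\sqrt2\,\|Hs\|\,z\leq\|R\|+z$, so
\be
\|R\|^2\geq\frac12\|R'\|^2-z^2. \label{i2}
\ee
Finally, eq.~(\ref{sym}) gives $\|T\|^2-\|T'\|^2=\|T-T'\|^2\leq qz^2$. Projections do not increase singular values, so $\|T^\dagger T\|\geq\|T'^\dagger T'\|$. Expanding the squares, we get
\be
\|T^\dagger T-1\|^2\geq\|T'^\dagger T'-\Pi\|^2+1-2qz^2. \label{i3}
\ee

Adding eqs.~(\ref{i1}), (\ref{i2}) and (\ref{i3}), we arrive at
\be
V\geq1+V_U(H',T')+z^2+6\|Hs\|^2+V_P. \label{reduce}
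\ee
Here $V_U$ is the potential (\ref{VU}) with $\kappa=1/2$ on the $(N+1)$-dimensional space orthogonal to $s$. It satisfies eq.~(\ref{cond}) because $\mu\geq3$. Therefore $V\geq2$. Equality requires $z=0$, $Hs=0$ and $P=w\sigma$, with $(H',T')$ given by eq.~(\ref{vac}). The phase of $s$ is arbitrary, so the change of basis can be made within $SU(N+2)$. This proves that the vacuum is unique.

The unbroken transformations are again diagonal with $\theta_j=q\theta_{j+1}$, and the phase on $s$ is now fixed by the determinant. Consequently, the gauge symmetry is broken as
\be
SU(N+2)\to U(1)_Q,\qquad Q={\rm diag}(q^N,\cdots,q,1,-S),\qquad S=\frac{q^{N+1}-1}{q-1}. \label{QS}
\ee
The $j$-th component of a fundamental multiplet couples to the massless gauge boson with strength
\be
g_j=\frac{q^{N-j}}{\|Q\|}\,g,\qquad\|Q\|^2=S^2+\frac{q^{2N+2}-1}{q^2-1}. \label{gS}
\ee
For $q=2$ and large $N$, this is $g_j\simeq(\sqrt3/4)\,2^{-j}g$.

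The neutral gauge boson masses follow from eq.~(\ref{cw}), restricted to traceless diagonal fields. Let $B$ be the $N\times(N+2)$ matrix of link charges, so that $m^2BB^T$ has eigenvalues $M_k^2\geq(q-1)^2m^2$. Each row of $B$ sums to $1-q$, so the new squared gear masses $\hat M_k^2$ are the eigenvalues of $m^2[BB^T-(q-1)^2J/(N+2)]$, where $J$ is the $N\times N$ matrix of ones. This is a rank-one change, and we find
\be
\frac{2(q-1)^2}{N+2}\,m^2\leq\hat M_1^2\leq M_1^2\leq\hat M_2^2\leq\cdots\leq\hat M_N^2\leq M_N^2 .
\ee
The charged gauge bosons have masses of at least $g\min(\mu,w)$.

Eq.~(\ref{reduce}) also controls the configurations with $V\leq2+\epsilon^2$ for small $\epsilon$. The first term of $V_P$ puts $P$ within $O(\epsilon)$ of $w$ times a spectral projector, and the second term fixes the rank of this projector to one. Using eqs.~(\ref{claim}) and (\ref{rigid}), we find a gauge with $H'=\sum_jh_je_je_j^\dagger$ in which
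\be
\|H-H'\|+\|P-w\sigma\|+\|T-\langle T\rangle\|=O(\epsilon),\qquad|h_{j+1}-h_j-\mu|\leq\mu/4. \label{near}
\ee
Since $\sum_jh_j=O(\epsilon)$, the bound of order $1/N$ on the scalar masses follows as before.

\section{Stability of the clockwork vacuum}

The potential (\ref{VS}) does not contain all gauge-invariant operators. The hierarchy would be of little use if the missing ones had to be exponentially small, so we now include them. We write $\Phi=(H,\Sigma,T)$ and add any smooth gauge-invariant function $\delta V$ that satisfies, for all $\Phi$,
\be
\delta V(\Phi)\geq\delta V(\langle\Phi\rangle)-\eta\,\lambda v^4,\qquad{\rm Hess}\,\delta V(\Phi)\geq-\eta\,\lambda v^2. \label{pert}
\ee
We show that there is an $\eta>0$, independent of $N$, for which every global minimum of $V+\delta V$ has exactly the breaking pattern (\ref{QS}).

We again set $\lambda=v=1$. A global minimum $\Phi$ has $V(\Phi)\leq2+\eta$, so it can be brought to the form (\ref{near}) with $\epsilon=\sqrt\eta$. Let $\Phi_h$ be the $U(1)_Q$-invariant configuration with $H=H'$, $P=w\sigma$ and $T=\langle T\rangle$. For $k\in U(1)_Q$, we define
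\be
\bar\Phi=\frac12(\Phi+k\Phi),\qquad\xi=\frac12(\Phi-k\Phi)=(\xi_H,\xi_P,\xi_T).
\ee
Both $\bar\Phi-\Phi_h$ and $\xi$ are $O(\epsilon)$. In our gauge, $\xi_H$ only connects $s$ to the $e_j$, $\xi_Ps=0$, and $\xi_T$ has no link components. We will find that $\bar\Phi$ has lower energy than $\Phi$ unless $\xi=0$.

Write $V=\|{\cal F}(\Phi)\|^2$, where ${\cal F}$ collects the seven expressions that are squared in $V$. It is a polynomial of degree two. Its quadratic part ${\cal F}_2$ obeys $\|{\cal F}_2(\xi)\|\leq C\|\xi\|^2$ with $C$ independent of $N$, by the Cauchy--Schwarz inequality. Since $V(k\Phi)=V(\Phi)$, we have the identity
\be
V(\Phi)-V(\bar\Phi)=\|D{\cal F}(\bar\Phi)\xi\|^2+2\,{\rm Re}\langle\bar{\cal F},{\cal F}_2(\xi)\rangle-\|{\cal F}_2(\xi)\|^2, \label{mid}
\ee
where $\bar{\cal F}=\frac12[{\cal F}(\Phi)+{\cal F}(k\Phi)]$. At both $\Phi$ and $k\Phi$, the diagonal entries of $T^\dagger T-1$ along $e_N$ and $s$ are $-1+O(\epsilon^2)$. As $V\leq2+\epsilon^2$, all other entries of ${\cal F}$ have total norm $O(\epsilon)$. The last two terms of eq.~(\ref{mid}) therefore add up to
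\be
-2\rho+O(\epsilon)\|\xi\|^2,\qquad\rho\equiv\|\xi_Te_N\|^2+\|\xi_Ts\|^2 .
\ee

For the first term, we use $D{\cal F}(\bar\Phi)\xi=L\xi+O(\epsilon)\|\xi\|$ with $L=D{\cal F}(\Phi_h)$. The variations of $HP$, $P^2-wP$, $P_1T$, $TP$ and $R$ show that $L\xi$ contains, respectively, the mutually orthogonal components
\be
w\,\xi_Hs,\qquad-w\,\xi_P,\qquad w\,\sigma_1\xi_T,\qquad w\,\xi_Ts,\qquad(H'_1-h_j-\mu)\,\xi'_Te_j,
\ee
where $\xi_T'=\Pi^{\otimes q}\xi_T\Pi$. Eqs.~(\ref{sym}) and (\ref{sep}) and the absence of link components then give
\be
\|L\xi\|^2\geq\frac{w^2}{2}\|\xi_H\|^2+w^2\|\xi_P\|^2+\frac{w^2}{q}\|\xi_T-\xi'_T\|^2+\mu^2\|\xi'_Te_N\|^2+\frac{\mu^2}{4q}\sum_{j<N}\|\xi'_Te_j\|^2 .
\ee
By eq.~(\ref{cond2}), the right-hand side is at least $8\rho$, and it is also at least $2\|\xi\|^2/q$. Thus
\be
V(\Phi)-V(\bar\Phi)\geq\frac12\|L\xi\|^2-2\rho-O(\epsilon)\|\xi\|^2\geq\Big(\frac1{2q}-O(\epsilon)\Big)\|\xi\|^2 .
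\ee

On the other hand, gauge invariance and eq.~(\ref{pert}) give $\delta V(\Phi)-\delta V(\bar\Phi)\geq-\frac12\eta\|\xi\|^2$. For small $\eta$, minimality of $\Phi$ forces $\xi=0$, so $U(1)_Q$ is unbroken. Conversely, an unbroken transformation preserves the line of $s$, which is the top eigenspace of $P$, and commutes with the nondegenerate matrix $H'$. It is therefore diagonal, and it lies in $U(1)_Q$ because all $t_j$ are nonzero. This completes the proof.

To apply this result, take a basis ${\cal O}_i$ of the real invariant polynomials of degree at most four. We normalize them so that $|{\cal O}_i|\leq v^4+\|\Phi\|^4$ and their Hessians have operator norm at most $v^2+\|\Phi\|^2$. For operators built by contracting indices, this takes only $N$-independent factors. Then
\be
\delta V=c\,\|\Phi\|^4+\sum_ic_i{\cal O}_i,\qquad\sum_i|c_i|<c\leq\frac{\eta\,\lambda v^4}{2(v^4+\|\langle\Phi\rangle\|^4)},
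\ee
grows at infinity and satisfies eq.~(\ref{pert}). Hence the clockwork is the true vacuum in an open subset of the space of all renormalizable potentials. Since $\|\langle\Phi\rangle\|^2=O(N^3)$, this subset has a width of at least a constant times $\lambda N^{-6}$. Any adjustment of couplings is thus at most a power of $N$, whereas the hierarchy is exponential.

With supersymmetry, a clockwork vacuum exists without any such adjustment. We take $SU(N+2)$ with an adjoint chiral superfield $H$ and a conjugate pair $T,\tilde T$, and no $\Sigma$. The superpotential is
\be
W=y_1\tr\tilde TH_1T-y_2\tr\tilde TTH-M_T\tr\tilde TT+\tr f(H),\qquad f(h)=\frac{M_H}{2}h^2+\frac{y_3}{3}h^3 .
\ee
This is the general renormalizable form for $N+2>3(q-1)$, since the center of the group then requires equal numbers of $T$ and $\tilde T$.

The superpotential is invariant under the two $U(1)$'s generated by ${\rm diag}(q^N,\cdots,1,0)$ and ${\rm diag}(0,\cdots,0,1)$. A component of $T$ that is neutral under both has no index $s$. Moreover, a sum of $q$ powers of $q$ is itself a power of $q$ only if all terms are equal, because the smallest term must occur a multiple of $q$ times. So the only neutral fields are the diagonal entries of $H$ and the links $t_j,\tilde t_j$. If only these are nonzero, all other $F$-terms vanish by symmetry, and the $D$-terms vanish for $t_j=\tilde t_j$. With $x_j=t_j\tilde t_j$, it remains to find a stationary point of
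\be
W=\sum_{j<N}x_j\,(y_1h_{j+1}-y_2h_j-M_T)+\sum_{j=0}^Nf(h_j)+f\Big(-\sum_{j=0}^Nh_j\Big)
\ee
with all $x_j\neq0$.

For $y_1=y_2=y$, $y_3=0$ and $yM_HM_T\neq0$, such a point is
\be
h_j=\frac{M_T}{y}\Big(j-\frac N2\Big),\qquad x_j=-\frac{M_HM_T}{2y^2}\,(j+1)(N-j).
\ee
The Hessian in $(h,x)$ is invertible there. Indeed, the $x_j$ impose $N$ independent constraints that leave only a common shift of the $h_j$, along which the second derivative is $M_H(N+1)(N+2)$. By the implicit function theorem, a solution with $\prod_jx_j\neq0$ exists for an open set of the five complex couplings. The set of all couplings that admit such a solution is constructible, by Chevalley's theorem. Having a nonempty interior, it contains the complement of an algebraic hypersurface.

The unbroken group in this vacuum is fixed by $T$ alone. The kernel of $T$ is spanned by $e_N$ and $s$, and its upper indices are supported on $e_1,\cdots,e_N$. A symmetry therefore preserves the lines of $e_N$ and $s$. If it preserves the line of $e_{j+1}$, it preserves that of $e_j$, which is the preimage of the line of $e_{j+1}^{\otimes q}$ orthogonal to the kernel. So it is diagonal and lies in $U(1)_Q$. We conclude that a supersymmetric vacuum with the pattern (\ref{QS}) exists for generic couplings. As usual in supersymmetric unification, it is degenerate with other vacua, and we make no claim about its mass spectrum.

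\section{Bound on the clockwork hierarchy}

We now ask whether another Higgs sector could do better. Consider $U(n)$ or $SU(n)$ with any number of Higgs tensors, each with at most $q+1$ indices in total, and with any potential. Suppose that the unbroken group has rank one. We write its generator as a diagonal matrix $Q$ with coprime integer entries, so the unit of charge is $g/\|Q\|$. We show that, for $q\geq2$,
\be
\|Q\|^2\leq\frac{q^{2n}-1}{q^2-1}\quad\mbox{for }U(n),\qquad\quad\|Q\|^2<\frac{n\,q^{2n}}{q^2-1}\quad\mbox{for }SU(n). \label{bound}
\ee

Each nonzero Higgs component has a weight $\omega\in{\mathbb Z}^n$ with $\sum_a|\omega_a|\leq q+1$. Let $E\subset{\mathbb R}^n$ be the space orthogonal to all these weights. Its dimension $d$ is one for $U(n)$, and one or two for $SU(n)$. Ref.~\cite{ffp} proved that such a linear system has a nonzero solution whose nonzero entries have ratios of at most $q^{n-1}$. We use their division of the equations into two types, but bound the length of the primitive integer solution, which determines the gauge coupling.

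Let ${\rm vol}(E)$ be the volume of a unit cell of the lattice $E\cap{\mathbb Z}^n$. For any rational subspace $E$ and any integer vector $\omega$ not orthogonal to it,
\be
{\rm vol}(E\cap\omega^\perp)\leq\|\omega\|\,{\rm vol}(E), \label{vol}
\ee
because the lattice layers parallel to $E\cap\omega^\perp$ are at least $1/\|\omega\|$ apart. We divide each nonzero weight by the greatest common divisor of its entries. It is then either a \emph{link}, whose only nonzero entries are one $\pm q$ and one $\pm1$, or all its entries are at most $q-1$ in modulus. In the second case, $\|\omega\|^2\leq(q-1)(q+1)=q^2-1$.

We impose the links first. They define a graph on the $n$ indices. On a connected component with $k$ vertices, either the solution vanishes or it is proportional to a vector with entries $\pm q^a$, whose exponents start from zero and have no gaps. The squared length of this vector is at most $1+q^2+\cdots+q^{2k-2}<q^{2k}/(q^2-1)$. If $\ell$ components have nonzero solutions, including isolated vertices, the solution space has dimension $\ell$ and squared volume below $q^{2n}/(q^2-1)^\ell$. To reach $E$ we impose $\ell-d$ weights of the second type, so eq.~(\ref{vol}) gives
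\be
{\rm vol}(E)^2<\frac{q^{2n}}{(q^2-1)^d}.
\ee
For $d=1$, the left-hand side is the integer $\|Q\|^2$, and rounding down gives the first bound in eq.~(\ref{bound}). For $d=2$, we apply eq.~(\ref{vol}) once more with $\omega=(1,\cdots,1)$. The second bound follows in both cases.

The $U(N+1)$ model saturates eq.~(\ref{bound}) exactly, by eq.~(\ref{QU}). The $SU(N+2)$ model has $\|Q\|>q^{n-2}$, so it is within a factor of order $\sqrt n$ of the bound at fixed $q$. Faster growth, such as that from the dense charge matrices in the first paper of Ref.~\cite{clockwork}, would need tensors with more indices.

If all Higgs fields have at most two indices, the equations on $x\in E$ are $x_a=0$ or $x_a=\pm x_b$. Then $E$ has a basis of vectors with disjoint supports and entries $0,\pm1$, so ${\rm vol}(E)^2\leq n^d$ and $\|Q\|\leq n^{3/2}$. Therefore, three indices is the minimum for an exponential hierarchy, and our $q=2$ models attain it.

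\section{Examples of unified clockwork}

In the Abelian clockwork, external fields are placed at the ends of the chain by hand. In our case matter comes in complete multiplets, but $\langle H\rangle$ is monotonic along the chain and selects the ends. For a Dirac fermion $\chi$ in the fundamental representation of $SU(N+2)$, we have
\be
{\cal L}_\chi=-\bar\chi\,(M+yH+y'P)\,\chi,\qquad m_j=M+y\mu\Big(j-\frac N2\Big),\qquad m_s=M+y'w .
\ee
Take $M>|y|\mu N/2$ and $y'\geq0$. Then the lightest state is $\chi_0$, with charge $q^N$, for $y>0$, and it is $\chi_N$, with unit charge, for $y<0$. The sign of a Yukawa coupling thus decides at which end the light fermion lives.

To connect the chain to the SM, we use an Abelian gauge factor $U(1)_X$ under which the SM fermions are charged, and a scalar $\phi$ in the fundamental representation with $X=-1$. We add one of the two potentials
\bea
V_N&=&\lambda_\phi\Big[(\phi^\dagger\phi-u^2)^2+\|P\phi\|^2+\|T\phi\|^2\Big],\\
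V_0&=&\lambda_\phi\Big[(\phi^\dagger\phi-u^2)^2+\|P\phi\|^2+\|\phi^*_aT^{aa_2\cdots a_q}_c\|^2\Big],
\eea
with $\lambda_\phi>0$. Both are non-negative. In the clockwork vacuum they vanish only for $\phi=ue_N$ and $\phi=ue_0$, respectively, up to a phase. So the global minimum keeps the chain intact, and the unbroken generator is $Q+X$ for $V_N$ and $X+q^{-N}Q$ for $V_0$.

For $q=2$, the tensor has Dynkin index $(3n-1)(n+2)/4$. Including $H$, $\Sigma$, $\chi$ and $\phi$, the one-loop running in the normalization of eq.~(\ref{lag}) is
\be
\frac{d}{d\ln\Lambda}\,\frac{4\pi^2}{g^2}=b,\qquad b=\frac{10}{3}n-\frac{(3n-1)(n+2)}{12}-\frac56 .
\ee
The gauge coupling is asymptotically free for $n\leq11$.

First, we identify $X$ with the hypercharges of the SM fields and choose $V_0$ and $y<0$. If $\chi$ has $X=0$, its lightest component has electric charge $q^{-N}$, as in the Abelian model of Ref.~\cite{cjm}. This value is fixed by the unbroken generator, so it receives no radiative corrections. In particular, $SU(11)$ has $b=7/6$ and gives a particle of electric charge $1/512$. The matching relation $g_Y^{-2}=g_X^{-2}+q^{-2N}\|Q\|^2g^{-2}$ requires $g\gtrsim2.3\,g_Y$, so perturbativity restricts this example to moderate $N$.

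Second, we take $X=B-L$ with three right-handed neutrinos, and choose $V_N$ and $y>0$. The stable fermion $\chi_0$ is a dark matter candidate, and the zero mode $Z'$ couples as
\be
{\cal L}_{Z'}=-e'Z'_\mu\big(q^N\bar\chi_0\gamma^\mu\chi_0+J^\mu_{B-L}\big),\qquad\frac1{e'^2}=\frac{\|Q\|^2}{g^2}+\frac1{g_X^2}.
\ee
Once a dark Higgs gives $Z'$ a small mass, its exchange generates dark--dark, dark--SM and SM--SM interactions in the ratios $1:q^{-N}:q^{-2N}$. This is the portal for self-interacting dark matter of Refs.~\cite{lee1,lee2}, with both the chain and the positions of the matter fields now determined by the vacuum.

In this example $g$ is free, so $N$ can be large. For $q=2$, the group $SU(32)$ gives $q^{-N}\simeq9\times10^{-10}$ and $b=-490/3$. With $g=0.1$, the dark matter coupling is $0.043$, and the one-loop Landau pole of $g$ lies a factor of about $e^{24}$ above the heavy thresholds. The zero mode can also mix kinetically with hypercharge at loop level. This effect is not fixed by group theory, and we have not computed it.

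\section{Conclusions}

We have shown that the gauged $U(1)$ clockwork of any length is the unique tree-level vacuum of a renormalizable theory with a simple gauge group and three Higgs multiplets. The nearest-neighbor structure and the link charges, which were previously assumed, follow from minimizing the potential. The breaking pattern holds in an open set of couplings, and with supersymmetry it occurs for generic couplings. The hierarchy is optimal for $U(n)$ and optimal up to a factor of order $\sqrt n$ for $SU(n)$, and no exponential hierarchy is possible with only one- and two-index Higgs fields.

The cost of the construction is a tensor with $O(N^{q+1})$ components. At large $N$, perturbativity requires $g$ and $\lambda$ to decrease as powers of $N$, although the tree-level vacuum depends on neither. Without supersymmetry, the range of couplings that we have proved sufficient also shrinks as a power of $N$. The cosmological selection of the vacuum and the fate of the heavy charged states remain to be studied.

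\end{document}
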